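\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\fp}{f.p.}

\title[Complete expansion for the drift-diffusion equation]{Complete Asymptotic Expansion of Solutions to the Drift-Diffusion Equation with Fractional Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large-time behavior of the drift-diffusion equation with dissipation $(-\Delta)^{\theta/2}$ on $\R^n$ is considered for all $n\ge2$ and $0<\theta<n$.
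For every $\kappa>0$, a decaying solution whose initial datum has a finite moment of order $\kappa$ is expanded in powers of $t$ and $\log t$, with relative error $o(t^{-\kappa/\theta})$ in every $L^q$.
The expansion continues past the order $n+\theta$, where the moments of the nonlinear term diverge, and one recursion gives all of its terms.
For $\theta\le2$ it holds for every nonnegative measure with this moment, with no assumption of decay or smoothness, and neither the moment condition nor the error can be improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $0<\theta<n$. This paper concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{DD}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{\theta/2}u-\nabla\cdot(u\nabla\psi)=0,&t>0,\ x\in\R^n,\\
-\Delta\psi=u,&t>0,\ x\in\R^n,\\
u(0)=u_0.
\end{array}
\right.
\end{equation}
In semiconductor models $u$ is a density of charges, $\psi$ is the potential they generate, and an exponent $\theta<2$ describes transport by long jumps. We write
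\[
\Lambda^\theta=(-\Delta)^{\theta/2},\quad E=\nabla(-\Delta)^{-1},\quad B(f,g)=\nabla\cdot(fEg),\quad G(t)=\cF^{-1}[e^{-t|\xi|^\theta}].
\]
A decaying solution approaches $MG(t)$, where $M$ is the mass of $u_0$. The corrections to this profile have the form
\begin{equation}\label{form}
U_\gamma(t,x)=t^{-\frac{n+\gamma}\theta}\sum_{l=0}^{l_\gamma}(\log t)^l\,V_{\gamma,l}(t^{-1/\theta}x),
\end{equation}
and we call $\gamma$ the \emph{order} of such a term.

The first corrections were found in \cite{OY,Y09,Y12} for $1<\theta\le2$ and in \cite{YSc} for $\theta=1$; an entropy approach to the leading term is given in \cite{AJY}.
The work closest to ours is that of Yamamoto and Sugiyama \cite[Theorems 1.1--1.4]{YS}. For $0<\theta\le1$ they obtain all terms of order $\gamma\le2$. They assume that $u_0$ is bounded and has two moments, and that the solution is smooth and decays like $G$. Four cases are treated, each with its own correction terms.

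These expansions come from a Taylor expansion of the kernel in Duhamel's formula, and their coefficients are moments of the flux $uEu$. If $\theta<2$, then $G\,EG$ decays only like $|x|^{1-2n-\theta}$. Its absolute moments of order $n-1+\theta$ and higher diverge, so this procedure cannot reach the order $n+\theta$.
Ishige, Kawakami and Michihisa \cite{IKM,IK} obtained expansions of any order for the linear equation, but the source term must have moments of that order, and the nonlinear result \cite[Theorem 1.2]{IK} restricts the order accordingly.
Slow spatial decay is also noted as an obstacle in recent work on the fractional Navier--Stokes equation \cite{HLZ} and on the quasi-geostrophic equation \cite{Y26}. To our knowledge, no expansion of arbitrary order is known for \eqref{DD} with $\theta<2$. The aim of this paper is to give one, under the moment condition that the linear equation already requires.

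Let $u_0$ be a finite real measure. By a \emph{solution} we mean a real distributional solution of \eqref{DD} with $\nabla\psi=Eu$ which is weakly continuous and locally bounded on $(0,\infty)$ with values in $L^1\cap L^\infty$, and which behaves as follows near $t=0$:
\begin{gather}
u(t)\to u_0\ \text{ and }\ |u(t)|\to|u_0|\ \text{ against bounded continuous functions},\label{ini1}\\
\|u(t)\|_\infty=O(t^{-1})\ \text{ if }\theta\le2,\qquad \|u(t)\|_\infty=O(1)\ \text{ if }\theta>2.\label{ini2}
\end{gather}
Both conditions hold if $u$ is bounded and $u(t)\to u_0$ in $L^1$. We say that $u$ \emph{decays} if
\begin{equation}\label{dec}
\sup_{t\ge1}\bigl(\|u(t)\|_1+t^{n/\theta}\|u(t)\|_\infty\bigr)<\infty .
\end{equation}
Put $m_\alpha(f)=\frac1{\alpha!}\int(-y)^\alpha f(y)\,dy$, with the same notation for measures, and introduce the locally finite sets
\[
\cA=\mathbb Z_++\theta\,\mathbb Z_+,\qquad \cI=\mathbb Z_++\theta\,\mathbb Z_++(n-\theta)\mathbb Z_+ .
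\]
The main result is the following.

\begin{theorem}\label{th1}
Let $n\ge2$, $0<\theta<n$ and $\kappa>0$. Let $u$ be a decaying solution with $\int|x|^\kappa d|u_0|<\infty$. Then there are unique functions $U_\gamma$ $(\gamma\in\cI,\ \gamma\le\kappa)$ of the form \eqref{form}, with all derivatives of $V_{\gamma,l}$ in $L^1\cap L^\infty$, such that $R_\kappa=u-\sum_{\gamma\le\kappa}U_\gamma$ satisfies
\begin{gather}
\|\nabla^\alpha R_\kappa(t)\|_q=o\bigl(t^{-\frac n\theta(1-\frac1q)-\frac{\kappa+|\alpha|}\theta}\bigr),\label{main1}\\
\bigl\|\jb{t^{-1/\theta}x}^{\min(\kappa,n+\theta)}\nabla^\alpha R_\kappa(t)\bigr\|_\infty=o\bigl(t^{-\frac{n+\kappa+|\alpha|}\theta}\bigr)\label{main2}
\end{gather}
as $t\to\infty$, for all $1\le q\le\infty$ and $\alpha\in\mathbb Z_+^n$. Moreover, for some $\delta>0$, both estimates improve by a factor $t^{-\delta/\theta}$ if one subtracts from $R_\kappa$ the linear remainder
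\[
R^{\rm lin}_\kappa(t)=G(t)*u_0-\sum_{|\beta|\le\kappa}m_\beta(u_0)\nabla^\beta G(t).
\]
\end{theorem}

By uniqueness, $U_\gamma$ does not depend on $\kappa$. So a datum with all moments finite gives a complete asymptotic series $u\sim\sum_{\gamma\in\cI}U_\gamma$. If $\theta<2$, then $G(1,x)$ is comparable to $\jb x^{-n-\theta}$, and for $\kappa\ge n+\theta$ the estimate \eqref{main2} gives $\sup_x|R_\kappa(t,x)|/G(t,x)=o(t^{-\kappa/\theta})$.

To describe the terms, let $\cH_a$ be the span of the functions $|\xi|^a(\log|\xi|)^l\phi(\xi/|\xi|)$ with $l\in\mathbb Z_+$ and $\phi\in C^\infty(\mathbb S^{n-1})$. If $g(s)$ is a finite sum $\sum c_{a,l}s^a(\log s)^l$ plus $o(1)$, as $s\to0$ or as $s\to\infty$, its \emph{finite part} is $\fp g=c_{0,0}$.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, for each $t\ge1$ there are $p_a(t)\in\cH_a$ such that
\[
e^{t|\xi|^\theta}\hat u(t,\xi)=\sum_{a\in\cA,\ a\le\kappa}p_a(t,\xi)+o(|\xi|^\kappa)\qquad(\xi\to0).
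\]
For $\gamma\le\kappa$, the finite part $h_\gamma=\fp_{t\to\infty}p_\gamma(t)\in\cH_\gamma$ exists if $\gamma\in\cA$; put $h_\gamma=0$ otherwise. Then
\begin{equation}\label{rec}
\hat U_\gamma(t,\xi)=e^{-t|\xi|^\theta}h_\gamma(\xi)+\fp_{\eps\to0}\int_\eps^te^{-(t-s)|\xi|^\theta}\hat N_\gamma(s,\xi)\,ds,
\end{equation}
where $N_\gamma=\sum B(U_{\gamma_1},U_{\gamma_2})$, summed over $\gamma_1,\gamma_2\in\cI$ with $\gamma_1+\gamma_2+n-\theta=\gamma$. If $\gamma<n+\theta$, then
\begin{equation}\label{low}
p_\gamma(t,\xi)=\sum_{|\alpha|=\gamma}(i\xi)^\alpha m_\alpha(u_0)+\sum_{1+|\beta|+j\theta=\gamma}\frac{|\xi|^{j\theta}(i\xi)^\beta}{j!}\,i\xi\cdot\int_0^ts^j\,m_\beta\bigl((uEu)(s)\bigr)\,ds .
\end{equation}
\end{theorem}

For $\kappa=2$ and $\theta\le1$, the single formula \eqref{rec} takes the place of the correction terms $J$, $\tilde J$, $\tilde K$, $J_2$ and $K$ of \cite{YS}. Logarithms do occur: for $n=3$ and $M\ne0$, the term of order $3-\theta$ contains one exactly when $1/\theta$ is an integer (Proposition \ref{logs}).

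The condition \eqref{dec} is necessary for the conclusion of Theorem \ref{th1}. For $\theta>2$ it remains a hypothesis. For $\theta\le2$ it can be removed or checked at a single time. We write $u_\pm=\max(\pm u,0)$.

\begin{theorem}\label{th3}
Let $0<\theta\le2$ and $\theta<n$.
\begin{enumerate}
\item[(i)] There is $c_0=c_0(n,\theta)>0$ such that a solution decays if and only if
\[
\|u_-(t_0)\|_1^{\theta/n}\|u_-(t_0)\|_\infty^{1-\theta/n}\le c_0\quad\text{for some }t_0>0 .
\]
This is the case whenever $\liminf_{t\to\infty}\|u(t)\|_\infty=0$.
\item[(ii)] For every finite measure $u_0\ge0$ a solution exists, and every solution is nonnegative and decays.
\end{enumerate}
\end{theorem}

Existence and decay for regular nonnegative data are known (see \cite{LRZ,OY,SYK}), and the proof of Theorem \ref{th3} uses classical tools. We do not claim uniqueness for measure data; Theorem \ref{th1} applies to each solution. Thus for $u_0\ge0$ and $\theta\le2$ the moment condition is the only hypothesis, and it is optimal.

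\begin{theorem}\label{th4}
Let $0<\theta\le2$, $\theta<n$, $\kappa>0$ and $1\le q\le\infty$. Let $\eta(t)>0$ tend to $0$ as $t\to\infty$. Then there is a bounded integrable $u_0\ge0$ with $|x|^\kappa u_0\in L^1$ for which every solution satisfies
\[
\limsup_{t\to\infty}\ \eta(t)^{-1}t^{\frac n\theta(1-\frac1q)+\frac\kappa\theta}\|R_\kappa(t)\|_q=\infty .
\]
Furthermore, no finite sum of functions \eqref{form}, with any real orders and any profiles in $L^q$, approximates this solution in $L^q$ with error $O(t^{-\frac n\theta(1-\frac1q)-\frac{\kappa'}\theta})$ for some $\kappa'>\kappa$.
\end{theorem}

The proof of Theorem \ref{th1} keeps the slowly decaying tails as part of the unknown. We work with functions that are a finite sum of explicit tails plus a remainder with $k$ moments. The linear flow in similarity variables acts on the tails by dilation and damps the remainder. The nonlinear term maps tails to tails and \emph{gains} moments on the remainder. This gain, combined with interpolation, pays for the derivative that is lost when $\theta\le1$.
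The splitting of the rescaled semigroup follows Gallay and Wayne \cite{GW}. Spaces with prescribed tails were used by McOwen and Topalov \cite{MT} for spatial asymptotics of fluids. A description of solutions of the inhomogeneous linear equation as finitely many tails plus a weighted remainder appears in \cite[Corollary 1.1]{IK}.

\medskip
\noindent{\bf Notation.}
We set $\hat f(\xi)=\cF[f](\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\jb x=(1+|x|^2)^{1/2}$, $f_\eps=\eps^{-n}f(\cdot/\eps)$ and $\mathbb Z_+=\{0,1,2,\dots\}$. The norm of $L^q(\R^n)$ is $\|\cdot\|_q$, the Schwartz class is $\cS$, and $s_n$ is the area of $\mathbb S^{n-1}$. We fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$; $\chi(D)$ is the associated Fourier multiplier. For $k>0$, $L^1_k=L^1(\jb x^kdx)$, and $W_k$ is the Fr\'echet space of functions with all derivatives in $L^1_k$. The space $Z_k$ consists of those $z\in L^1_k$ whose moments of order at most $k$ vanish; equivalently, $\hat z=o(|\xi|^k)$ at the origin. Finally, $k^+=k+\min(1,k/n)$.

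\section{Preliminaries}

The operator $E$ is the convolution with $\Omega(x)=-x/(s_n|x|^n)$. Splitting this integral at a suitable radius gives
\begin{equation}\label{Einf}
\|Ef\|_\infty\le C\|f\|_1^{1/n}\|f\|_\infty^{1-1/n}.
\end{equation}
We start with four lemmas of linear analysis.

\begin{lemma}\label{symb}
Let $a>-n$. Let $m$ be smooth on $\R^n\setminus\{0\}$ and rapidly decreasing at infinity with all its derivatives, and let $|\nabla^\beta m(\xi)|\le C_\beta|\xi|^{a-|\beta|}$ for $|\xi|\le1$ and all $\beta$. Then $|\nabla^\alpha\cF^{-1}[m](x)|\le C_\alpha'\jb x^{-n-a-|\alpha|}$, with constants depending only on these bounds. In particular, $\cF^{-1}[m]\in W_k\cap Z_k$ for $0<k<a$.
\end{lemma}

\begin{proof}
The part $(1-\chi)m$ is in $\cS$. The dyadic piece of $\chi m$ at $|\xi|\sim2^{-j}$ contributes at most $C_N2^{-j(n+a+|\alpha|)}\jb{2^{-j}x}^{-N}$ for any $N$. Sum over $j\ge0$.
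\end{proof}

With $m=e^{-|\xi|^\theta}-\chi$ we get $|\nabla^\alpha G(1,x)|\le C\jb x^{-n-\theta-|\alpha|}$. The next estimate is essentially contained in \cite{IKM} and \cite[Lemma 3.2]{IK}.

\begin{lemma}\label{taylor}
Let $k>0$, let $\varphi$ be $G(1)$ or one of its derivatives, and let $r$ be a finite measure with $\int|y|^kd|r|<\infty$. Then, for $\eps>0$,
\[
\Bigl\|\varphi*r_\eps-\sum_{|\alpha|\le k}\eps^{|\alpha|}m_\alpha(r)\nabla^\alpha\varphi\Bigr\|_{L^1_k}\le C\eps^k\int|y|^kd|r|,
\]
and the left side is $o(\eps^k)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $N$ be the integer part of $k$, and $T_y=\varphi(\cdot-y)-\sum_{|\alpha|\le N}(-y)^\alpha\nabla^\alpha\varphi/\alpha!$. Where $\jb x\ge2|y|$, Taylor's formula gives $|T_y(x)|\le C|y|^{N+1}\jb x^{-n-\theta-N-1}$. The region $\jb x<2|y|$ is empty unless $|y|>1/2$. There we estimate each term separately, using $\jb x^k\le C|y|^{k-|\alpha|}\jb x^{|\alpha|}$ and $\jb x^{|\alpha|}\nabla^\alpha\varphi\in L^1$. Altogether $\|T_y\|_{L^1_k}\le C\min(|y|^{N+1},|y|^k)$. Integrate $T_{\eps y}$ against $r$, and use dominated convergence for the last claim.
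\end{proof}

\begin{lemma}\label{interp}
For $0<k'<k$ and any $\alpha$, there is $N$ with $\|\nabla^\alpha r\|_{L^1_{k'}}\le C(\|r\|_{L^1_k}+\|\nabla^Nr\|_\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha\ne0$ and $N>|\alpha|$. On the unit cube $Q$ centered at $y\in\mathbb Z^n$,
\[
\|\nabla^\alpha r\|_{L^1(Q)}\le C\bigl(h^{-|\alpha|}\|r\|_{L^1(Q)}+h^{N-|\alpha|}\|\nabla^Nr\|_\infty\bigr),\qquad0<h\le1 .
\]
Take $h^{|\alpha|}=\jb y^{k'-k}$, multiply by $\jb y^{k'}$ and sum over $y$, with $N$ large.
\end{proof}

For $p\in\cH_a$ with $a>-n$, and for sums of such functions, we put $[p]=\cF^{-1}[\chi p]$. The following lemma is a version of the classical correspondence between tails and singularities of the Fourier transform.

\begin{lemma}\label{tails}
Let $p\in\cH_a$ and $q\in\cH_b$, where $a,b>-n$ and $a+b+n>0$. Then $[p][q]\in[\cH_{a+b+n}]+\cS$.
\end{lemma}

\begin{proof}
The space $\cH_a$ consists of the smooth functions on $\R^n\setminus\{0\}$ that are annihilated by some power of $D_a=\xi\cdot\nabla_\xi-a$. The Fourier transform turns $x\cdot\nabla+n+a$ into $-D_a$.

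For some $N$ we have $D_a^N(\chi p)\in C_c^\infty$, hence $(x\cdot\nabla+n+a)^N[p]\in\cS$. Write $|x|=e^s$. Then $\partial_s^N(e^{(n+a)s}[p])$ and all its derivatives decay faster than any exponential as $s\to\infty$. Integrating $N$ times from infinity gives $[p]\in(1-\chi)\cH_{-n-a}+\cS$. The same holds for $q$. So, with $c=a+b+n>0$, the product $[p][q]$ equals some $f\in(1-\chi)\cH_{-n-c}$ modulo $\cS$.

Since $x^\beta\nabla^\alpha f\in L^1$ for $|\alpha|\ge|\beta|$, the function $\hat f$ is smooth away from the origin and $(1-\chi)\hat f\in\cS$. Also $\phi=D_c^N\hat f\in\cS$ for some $N$. We claim that $D_c\phi=D_c^{N+1}g$ for some $g\in C^\infty(\R^n)$. Split $\phi$ into monomials of degree at most $c$ and a smooth $\phi_1$ vanishing at $0$ to an order greater than $c$. On functions like $\phi_1$, the operator $D_c$ has the right inverse $\int_0^1\phi_1(\lambda\xi)\lambda^{-c-1}d\lambda$, which preserves smoothness and the order of vanishing. A monomial is an eigenfunction of $D_c$, so it is either annihilated by $D_c$ or a multiple of its image under $D_c^N$. This proves the claim. Hence $\tilde p=\hat f-g\in\cH_c$, and $\hat f-\chi\tilde p=\chi g+(1-\chi)\hat f\in\cS$.
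\end{proof}

We now define the spaces used in the proofs. Let $\cP$ be the span of the polynomials, of $|\xi|^\theta$, and of all $\cH_a$ with $a\in\cA$ and $a>\theta$. It is an algebra. Each $p\in\cP$ is in a unique way a finite sum of nonzero components in $\cP\cap\cH_a$, and we call these $a$ the \emph{degrees} of $p$. The dilations of a finite-dimensional subspace of $\cP$ span a finite-dimensional subspace. For $k>0$ put
\[
X_k=[\cP]+L^1_k,\qquad Y_k=[\cP]+W_k .
\]
A family of functions is \emph{bounded} in $X_k$ (in $Y_k$) if its members can be written as $[p]+r$, with $p$ in a bounded subset of one finite-dimensional subspace of $\cP$, and $r$ in a bounded subset of $L^1_k$ (of $W_k$). We write $f=O(\zeta)$ in one of these spaces if the family $f/\zeta$ is bounded there.

If $p$ is a polynomial, then $[p]\in\cS$. Therefore Lemma \ref{symb} gives $|\nabla^\alpha[p]|\le C\jb x^{-n-\theta}$ for every $p\in\cP$. With the Sobolev embedding on unit cubes, a bounded family in $Y_k$ satisfies
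\begin{equation}\label{emb}
\|\nabla^\alpha f\|_1\le C_\alpha,\qquad|\nabla^\alpha f(x)|\le C_\alpha\jb x^{-\min(k,n+\theta)}.
\end{equation}
Put $\Phi p=\cF^{-1}[e^{-|\xi|^\theta}p]$. In similarity variables the linear flow is
\[
S(\tau)f=G(1-e^{-\theta\tau})*f_{e^{-\tau}},\qquad\tau\ge0 .
\]

\begin{lemma}\label{lin}
Let $k>0$.
\begin{enumerate}
\item[(i)] Each $f\in X_k$ has a unique decomposition $f=\Phi(\pi f)+z$, where $z\in Z_k$ and $\pi f\in\cP$ has degrees at most $k$. A family is bounded in $X_k$ (in $Y_k$) if and only if $\pi f$ is bounded in a finite-dimensional space and $z$ is bounded in $L^1_k$ (in $W_k$).
\item[(ii)] A family that is bounded in $X_k$ and in every $W^{N,\infty}$ is bounded in $Y_{k'}$ for $0<k'<k$.
\item[(iii)] The following maps send bounded families to bounded families:
\[
\nabla:Y_k\to Y_k,\qquad\chi(D):X_k\to Y_k,\qquad1-\chi(D):X_k\to L^1_k .
\]
So does convolution with $G(t)$, from $Y_k$ to $Y_k$ uniformly in $0\le t\le1$, and from $X_k$ to $Y_k$ uniformly in $1/2\le t\le1$.
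\item[(iv)] $S(\tau)\Phi p=\Phi(p(e^{-\tau}\cdot))$. If $z\in Z_k$ is bounded in $W_k$, then $S(\tau)z\in Z_k$ and $S(\tau)z=O(e^{-k\tau})$ in $W_k$. In particular, $S(\tau)$ preserves boundedness in $Y_k$, uniformly in $\tau\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=[p]+r$. By adding to $p$ the Taylor polynomial of $\hat r$, we may assume $r\in Z_k$. Let $\tilde p$ be the part of $p\sum_j|\xi|^{j\theta}/j!$ with degrees at most $k$. Lemma \ref{symb} gives $[p]-\Phi\tilde p\in W_k\cap Z_k$. In the same way $\Phi\cP\subset Y_k$. A nonzero element of $\cP$ with degrees at most $k$ is not $o(|\xi|^k)$, which gives uniqueness. All these steps are linear, so (i) follows. Part (ii) is Lemma \ref{interp} applied to $r$.

The first three maps in (iii) are handled by $\partial_j[p]=[i\xi_jp]$ and $(1-\chi(D))[p]\in\cS$. By Lemma \ref{symb},
\[
G(t)*[p]-\Bigl[\sum_{j\theta\le k}\frac{(-t|\xi|^\theta)^j}{j!}\,p\Bigr]
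\]
is bounded in $W_k$ for $0\le t\le1$. For $z\in Z_k$, we have $\|G(t)*z\|_1\le C\|z\|_1$, and Lemma \ref{taylor} with $\eps=t^{-1/\theta}$ gives, after rescaling, $\||x|^kG(t)*z\|_1\le C\||x|^kz\|_1$. If $z\in W_k\cap Z_k$, the same applies to its derivatives, which lie in $Z_k$. If $t\ge1/2$, we can instead put the derivatives on $G(t)$. This proves (iii).

The first two claims of (iv) are seen on the Fourier side. The bound on $S(\tau)z$ follows from the estimates just proved when $1-e^{-\theta\tau}\le1/2$. Otherwise it follows from Lemma \ref{taylor}, with the derivatives put on $G$. Finally, $p(e^{-\tau}\cdot)$ stays bounded because the component of $p$ of degree $0$ is a constant.
\end{proof}

The function $\pi f$ is the expansion of $e^{|\xi|^\theta}\hat f$ at the origin up to degree $k$. We denote its component of degree $a$ by $\pi_af$; it is the same for all $k\ge a$. It depends measurably on parameters if $f$ does. Hence a bound $f(s)=O(\zeta(s))$ in $X_k$ or $Y_k$ may be integrated in $s$.

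The next lemma expresses the gain of moments.

\begin{lemma}\label{bil}
Let $k>0$, and let $f$ and $g$ range over bounded families in $X_k$.
\begin{enumerate}
\item[(i)] If $g\in L^\infty$, then $fEg=O((1+\|g\|_\infty)^{1-1/n})$ in $X_{k^+}$, and its part in $[\cP]$ can be taken with degrees at least $n-1+\theta$. If $f$ is bounded in $L^1_k$, this estimate holds in $L^1_{k^+}$.
\item[(ii)] If $f$ is bounded in $Y_k$, then $fg$ is bounded in $X_{k^+}$.
\item[(iii)] If $f$ and $g$ are bounded in $Y_k$, then $B(f,g)$ is bounded in $Y_{k'}$ for every $k'<k^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=[p]+r$ and $g=[q]+z$ with $z\in Z_k$. Moving a polynomial into $r$, we may assume that all degrees of $p$ are at least $\theta$. We split
\[
fEg=[p]E[q]+[p]Ez+rEg .
\]
Since $E[q]=[i\xi|\xi|^{-2}q]$, Lemma \ref{tails} shows that the first term is in $[\cP]+\cS$, with degrees at least $n-1+\theta$. It is bilinear on finite-dimensional spaces, hence bounded.

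Since $z\in Z_k$, we may subtract from $\Omega(x-y)$ its Taylor polynomial in $y$ of degree at most $k$ without changing $Ez(x)$. The difference is at most
\[
C|y|^k|x|^{-k}\bigl(|x|^{1-n}+|x-y|^{1-n}\bigr),
\]
by Taylor's formula if $|y|\le|x|/2$, and term by term otherwise. We use this for $|x|\ge1$ and the original kernel for $|x|\le1$. As $|[p]|\le C\jb x^{-n-\theta}$, we find
\[
\|[p]Ez\|_{L^1_{k+1}}\le C\|z\|_{L^1_k}\sup_y\int\jb x^{1-n-\theta}|x-y|^{1-n}dx .
\]
The supremum is finite because $2n-2+\theta>n$.

For the third term, Lemma \ref{symb} gives $|E[q]|\le C\jb x^{1-n}$. For $|x|\ge1$, we split $z$ at $|y|=|x|/2$ and apply \eqref{Einf} to the outer part:
\[
|Ez(x)|\le C|x|^{1-n}\|z\|_1+C\bigl(|x|^{-k}\|z\|_{L^1_k}\bigr)^{1/n}\|z\|_\infty^{1-1/n}.
\]
For $|x|\le1$ we use \eqref{Einf} directly. Since $\|z\|_\infty\le\|g\|_\infty+C$, we obtain
\[
|Eg(x)|\le C(1+\|g\|_\infty)^{1-1/n}\jb x^{-\min(1,k/n)} .
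\]
This bounds $rEg$ in $L^1_{k^+}$ and proves (i).

For (ii), write $fg=[p][q]+r[q]+fz$, and use Lemma \ref{tails} and \eqref{emb}. For (iii), the family $fEg$ is bounded in $X_{k^+}$ by (i), and in every $W^{N,\infty}$ by \eqref{emb} and \eqref{Einf}. Apply Lemma \ref{lin} (ii) and (iii).
\end{proof}

We turn to the equation. Bounded solutions are smooth for every $\theta>0$, by a standard type of commutator argument (cf.\ \cite{BCD}).

\begin{proposition}\label{smooth}
Let $0\le\lambda\le1$, $\nu\ge0$ and $t_0<t_1<t_2$. Let $u$ be a weakly continuous real solution of $\partial_tu+\Lambda^\theta u-\nu\Delta u=\lambda B(u,u)$ on $[t_0,t_2]$ with $\|u\|_1+\|u\|_\infty\le A$. Then for every $s$,
\[
\sup_{t_1\le t\le t_2}\|u(t)\|_{H^s}\le C(n,\theta,A,s,t_1-t_0).
\]
\end{proposition}

\begin{proof}
Suppose that $\|u\|_{H^s}\le N$ on some interval $[t',t_2]$; this holds for $s=0$ and $t'=t_0$. Put $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. For $j\ge4$ let $b_j=S_{j-3}Eu$ and $\tilde u_j=(S_{j+2}-S_{j-3})u$. Then
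\[
\|\nabla b_j\|_\infty\le CjA,\qquad\|Eu-b_j\|_2\le CN2^{-j(s+1)},\qquad\|\tilde u_j\|_2\le CN2^{-js}.
\]
By the location of the Fourier supports,
\[
\Delta_jB(u,u)=\nabla\cdot(b_j\Delta_ju)+\nabla\cdot\bigl(\Delta_j(b_j\tilde u_j)-b_j\Delta_j\tilde u_j\bigr)+\nabla\cdot\Delta_j\bigl(u(Eu-b_j)\bigr).
\]
The commutator in the second term has its spectrum in $|\xi|\le2^{j+3}$. By the mean value theorem its $L^2$ norm is at most $C2^{-j}\|\nabla b_j\|_\infty\|\tilde u_j\|_2$. So the last two terms are bounded in $L^2$ by $CjAN2^{-js}$. The inner product of the first term with $\Delta_ju$ equals $\frac12\int(\nabla\cdot b_j)(\Delta_ju)^2$. By the equation, $\Delta_ju$ is Lipschitz in $t$ with values in $L^2$, and we get
\[
\frac d{dt}\|\Delta_ju\|_2+c2^{j\theta}\|\Delta_ju\|_2\le CjAN2^{-js}.
\]
This bounds $u$ in $H^{s+\theta/2}$ on $[t'+h,t_2]$ for any $h>0$. Finitely many such steps finish the proof.
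\end{proof}

Consequently every solution of \eqref{DD} belongs to $C^1((0,\infty);H^s)$ for all $s$, and the spatial derivatives of $Eu$ are bounded, locally uniformly in $t>0$. By \eqref{ini2} and \eqref{Einf}, $\|uEu\|_1$ is integrable near $t=0$. Therefore
\begin{equation}\label{MS}
\hat u(t,\xi)=e^{-t|\xi|^\theta}\hat u_0(\xi)+\int_0^te^{-(t-s)|\xi|^\theta}\,i\xi\cdot\cF[uEu](s,\xi)\,ds .
\end{equation}

Near $t=0$ no derivative of $u$ is under control, and we use the transport structure instead.

\begin{lemma}\label{wt}
Let $k>0$, $0<\eps\le1$ and $\omega=(\jb x/\jb{\eps x})^k$. Let $I=[t_0,t_1]$ have length at most $1$. Let $w$ be real, bounded in $L^1$ and in $C^1(I;H^s)$ for all $s$, and let
\[
\partial_tw+\Lambda^\theta w=\nabla\cdot(wb)+F,
\]
where $b$ is real and bounded together with its spatial derivatives. Assume that $k<\theta$, or that $\hat w$ vanishes for $|\xi|\le1$. Then
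\[
\sup_I\|\omega w\|_1\le C\Bigl(\|\omega w(t_0)\|_1+\int_I\|\omega F\|_1dt\Bigr).
\]
Here $C$ depends only on $n,\theta,k$ and on a bound for $\int_I\|b\|_\infty dt$ if $\theta\le2$, or for $\sup_I\|b\|_\infty$ if $\theta>2$.
\end{lemma}

\begin{proof}
The weight is bounded. Uniformly in $\eps$, it satisfies $\omega(x+y)\le C\omega(x)\jb y^k$ and $|\nabla\omega|+|\nabla^2\omega|\le C\omega$. In particular
\begin{equation}\label{young}
\|\omega(\rho*f)\|_1\le C\|\rho\|_{L^1_k}\|\omega f\|_1 .
\end{equation}

Let $\theta<2$. The singular integral formula gives $\Lambda^\theta w=Lw+\|\rho\|_1w-\rho*w$, where
\[
Lw(x)=c\ \mathrm{p.v.}\!\int\bigl(w(x)-w(x-y)\bigr)\frac{\chi(y)}{|y|^{n+\theta}}\,dy,\qquad\rho=c\,\frac{1-\chi}{|x|^{n+\theta}},\qquad c>0.
\]
For $\theta=2$ take $L=-\Delta$ and $\rho=0$. If $k<\theta$, then $\rho\in L^1_k$. In the other case $\rho*w$ does not change when $\rho$ is replaced by $(1-\chi(2D))\rho\in\cS$. In both cases $\|\omega(\rho*w)\|_1\le C\|\omega w\|_1$. For smooth convex $\beta$ we have $\beta'(w)Lw\ge L\beta(w)$. Taking $\beta(w)=\sqrt{w^2+h^2}-h$ and letting $h\to0$, we obtain Kato's inequality
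\[
\partial_t|w|+L|w|\le\nabla\cdot(|w|b)+|\rho*w|+|F|
\]
in the sense of distributions. Test it with $\omega\chi(\cdot/R)$ and let $R\to\infty$. Since $|L\omega|\le C\omega$, the claim follows from Gronwall's lemma.

Let $\theta>2$. Put $g=G$ if $k<\theta$, and $g=(1-\chi(2D))G$ otherwise. Then
\[
w(t)=g(t-t_0)*w(t_0)+\int_{t_0}^t\bigl(\nabla g(t-s)*(wb)(s)+g(t-s)*F(s)\bigr)ds .
\]
For $|\alpha|\le1$ and $t\le1$ we have $\|\nabla^\alpha g(t)\|_{L^1_k}\le Ct^{-|\alpha|/\theta}$. In the first case this is scaling. In the second case the $L^1$ norm obeys this bound by Young's inequality, and $|x|^{2N}\nabla^\alpha g(t)$ is uniformly bounded for large $N$, because $\Delta_\xi^N(\xi^\alpha\hat g(t))$ is uniformly bounded in $L^1$. As $1/\theta<1$, we conclude by \eqref{young} and the singular Gronwall lemma.
\end{proof}

\begin{proposition}\label{layer}
Let $u$ be a solution with $\int|x|^\kappa d|u_0|<\infty$. Then $\{u(t)\}_{0<t\le1}$ is bounded in $X_\kappa$, and $u(1)-G(1)*u_0\in Y_k$ for every $k<\kappa^+$.
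\end{proposition}

\begin{proof}
Put $\zeta(t)=(1+\|u(t)\|_\infty)^{1-1/n}$. By \eqref{ini2}, $\zeta$ is integrable on $(0,1)$, and it is bounded if $\theta>2$. Also $\|Eu\|_\infty\le C\zeta$. Apply Lemma \ref{wt} on $[t_0,1]$ with $w=u$, $b=Eu$, $F=0$ and $k=\min(\kappa,\theta/2)$. Let first $t_0\to0$, using \eqref{ini1}, and then $\eps\to0$. This shows that $u$ is bounded in $L^1_k$.

Suppose now that $u$ is bounded in $X_k$ for some $0<k<\kappa$, and put $k'=\min(k^+,\kappa)$. Split $u=u^\flat+w$ with $u^\flat=\chi(D)u$. By Lemma \ref{bil} (i), $uEu=O(\zeta)$ in $X_{k'}$. By \eqref{MS} and Lemma \ref{lin} (iii),
\[
u^\flat(t)=G(t)*\chi(D)u_0+\int_0^tG(t-s)*\nabla\cdot\chi(D)(uEu)(s)\,ds
\]
is bounded in $Y_{k'}$. The function $w$ is bounded in $L^1_k$ and solves $\partial_tw+\Lambda^\theta w=\nabla\cdot(wEu)+F$ with
\[
F=(1-\chi(D))\bigl(\nabla u^\flat\cdot Eu-u^\flat u\bigr)-\chi(D)\nabla\cdot(wEu).
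\]
By Lemma \ref{bil} (i) and (ii), the function $\nabla u^\flat\cdot Eu-u^\flat u$ is $O(\zeta)$ in $X_{k'}$, and $wEu$ is $O(\zeta)$ in $L^1_{k'}$. Hence $F=O(\zeta)$ in $L^1_{k'}$. Since $\hat w$ vanishes on the unit ball, Lemma \ref{wt} applies with the exponent $k'$. By \eqref{young} and \eqref{ini1},
\[
\limsup_{t_0\to0}\|\omega w(t_0)\|_1\le C\int\omega\,d|u_0|\le C\int\jb x^\kappa d|u_0| .
\]
So $w$ is bounded in $L^1_{k'}$, and $u$ is bounded in $X_{k'}$. After finitely many steps we reach $k'=\kappa$.

For the last claim, write
\[
u(1)-G(1)*u_0=\int_0^{1/2}\nabla\cdot G(1-s)*(uEu)(s)\,ds+\int_{1/2}^1G(1-s)*B(u,u)(s)\,ds .
\]
Since $uEu=O(\zeta)$ in $X_{\kappa^+}$, the first integral is in $Y_{\kappa^+}$. On $[1/2,1]$, Proposition \ref{smooth} and Lemma \ref{lin} (ii) bound $u$ in $Y_{k'}$ for every $k'<\kappa$. By Lemma \ref{bil} (iii), the second integral is in $Y_k$ for every $k<\kappa^+$.
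\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{th1}}

For $\mu\ge0$, let $\cE_\mu(Y_k)$ be the class of measurable functions of $\tau\ge0$ of the form
\[
\sum_\gamma e^{-\gamma\tau}P_\gamma(\tau)+O(e^{-\mu\tau})\quad\text{in }Y_k,
\]
where $\gamma$ runs over a finite subset of $\cI$ and each $P_\gamma$ is a polynomial with coefficients in $Y_k$.

\begin{lemma}\label{ode}
Let $f\in Y_k$, $F\in\cE_\mu(Y_k)$ and $0\le\mu'<\min(\mu,k)$. Then
\[
S(\tau)f+\int_0^\tau S(\tau-\sigma)F(\sigma)\,d\sigma\ \in\ \cE_{\mu'}(Y_k).
\]
\end{lemma}

\begin{proof}
Lowering $\mu$, we may assume that $\mu'<\mu<k$ and that all exponents of $F$ satisfy $\gamma\le\mu$. Decompose $f$, the coefficients of $F$ and its remainder by Lemma \ref{lin} (i).

Consider first the components in $Z_k$. By Lemma \ref{lin} (iv), those of $f$ and of the remainder contribute $O(e^{-\mu\tau})$. A term $e^{-\gamma\sigma}\sigma^lz$ of $F$ contributes
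\[
e^{-\gamma\tau}\int_0^\tau e^{\gamma s}(\tau-s)^lS(s)z\,ds=e^{-\gamma\tau}\int_0^\infty e^{\gamma s}(\tau-s)^lS(s)z\,ds+O(e^{-k\tau}).
\]
The last integral converges in $W_k$ because $\gamma<k$, and it is a polynomial in $\tau$.

The other components lie in finitely many spaces $\Phi\mathcal V$, where $\mathcal V\subset\cP\cap\cH_a$ is finite-dimensional and invariant under dilations, and $a\in\cA\subset\cI$. On such a space $S(\tau)=e^{-a\tau}e^{\tau T}$ with $T$ nilpotent, and we use this formula for negative $\tau$ too. The datum $f$ and the explicit terms of $F$ give polynomials times $e^{-a\tau}$ or $e^{-\gamma\tau}$. If $a\ge\mu$, the remainder of $F$ contributes $O(e^{-\mu'\tau})$. If $a<\mu$, write its contribution as $\int_0^\infty-\int_\tau^\infty$. The first integral is a polynomial times $e^{-a\tau}$, and the second is $O(e^{-\mu\tau})$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th1}.}
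Put $d=n-\theta>0$ and fix $k_*\in(\kappa,\kappa^+)$. For $\tau\ge0$ let
\[
v(\tau,x)=e^{n\tau}u(e^{\theta\tau},e^\tau x),\qquad v^{\rm lin}(\tau)=G(1)*(u_0)_{e^{-\tau}},\qquad w=v-v^{\rm lin}.
\]
In these variables \eqref{MS} gives
\begin{equation}\label{duh}
w(\tau)=S(\tau)w(0)+\theta\int_0^\tau e^{-d\sigma}S(\tau-\sigma)B(v,v)(\sigma)\,d\sigma,
\end{equation}
and $w(0)\in Y_{k_*}$ by Proposition \ref{layer}. By Lemma \ref{taylor},
\begin{equation}\label{vlin}
v^{\rm lin}(\tau)=\sum_{|\alpha|\le\kappa}e^{-|\alpha|\tau}m_\alpha(u_0)\nabla^\alpha G(1)+z(\tau),\qquad e^{\kappa\tau}z(\tau)\to0\ \text{ in }W_\kappa .
\end{equation}
Moreover $z(\tau)\in Z_\kappa$, and $v^{\rm lin}\in\cE_\kappa(Y_\kappa)$ is bounded in $Y_\kappa$.

\smallskip
\emph{Step 1: a rough bound.}
The function $u^\tau(t,x)=e^{n\tau}u(e^{\theta\tau}t,e^\tau x)$ solves $\partial_tu^\tau+\Lambda^\theta u^\tau=e^{-d\tau}B(u^\tau,u^\tau)$. By \eqref{dec} it is bounded in $L^1\cap L^\infty$ on $1/2\le t\le2$, uniformly in $\tau\ge0$. By Proposition \ref{smooth}, $v(\tau)=u^\tau(1)$ is bounded in every $H^s$, hence in every $W^{N,\infty}$.

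Let $k_0=\min(\kappa,\theta/2)$, so that $v(0)\in X_\kappa\subset L^1_{k_0}$. Lemma \ref{wt}, applied to $u^\tau$ on $[1,2]$, gives
\[
\|v(\tau+\sigma)\|_{L^1_{k_0}}\le C\|v(\tau)\|_{L^1_{k_0}}\qquad(0\le\sigma\le\theta^{-1}\log2).
\]
Hence $\|v(\tau)\|_{L^1_{k_0}}\le Ce^{C\tau}$. Interpolating with the bound in $L^1$, and then using Lemma \ref{interp}, we get $v=O(e^{d\tau/4})$ in $W_k$ for some small $k\in(0,\kappa)$.

\smallskip
\emph{Step 2: $v$ is bounded in $Y_\kappa$.}
Suppose that $v=O(e^{d\tau/4})$ in $Y_k$, and put $k'=\min(\kappa,(k+k^+)/2)$. By Lemma \ref{bil} (iii), $e^{-d\sigma}B(v,v)=O(e^{-d\sigma/2})$ in $Y_{k'}$. By \eqref{duh} and Lemma \ref{lin} (iv), $w$ is bounded in $Y_{k'}$, and so is $v$. Starting from Step 1, we reach $k'=\kappa$ after finitely many repetitions.

\smallskip
\emph{Step 3: the expansion.}
By Step 2, $v\in\cE_0(Y_\kappa)$. Suppose that $v\in\cE_\mu(Y_\kappa)$ with $0\le\mu\le\kappa$, and write $v=V+O(e^{-\mu\tau})$, where $V$ is the finite sum. Then $V$ is bounded in $Y_\kappa$, and Lemma \ref{bil} (iii) gives
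\[
B(v,v)-B(V,V)=B(v-V,v)+B(V,v-V)=O(e^{-\mu\tau})\quad\text{in }Y_{k_*}.
\]
The set $\cI$ is closed under addition and contains $d$. So $e^{-d\tau}B(v,v)\in\cE_{\mu+d}(Y_{k_*})$, and Lemma \ref{ode} yields
\begin{equation}\label{gain}
w\in\cE_{\mu'}(Y_{k_*})\quad\text{for all }0\le\mu'<\min(\mu+d,k_*).
\end{equation}
With \eqref{vlin}, this gives $v\in\cE_{\min(\mu+d/2,\kappa)}(Y_\kappa)$. After finitely many repetitions, \eqref{gain} holds with $\mu=\kappa$.

Choose $\delta>0$ with $2\delta<\min(d,k_*-\kappa)$ and $\cI\cap(\kappa,\kappa+2\delta]=\emptyset$. Terms with $\gamma>\kappa$ can then be put in the remainder, and we have proved
\begin{equation}\label{exp}
v(\tau)-z(\tau)=\sum_{\gamma\in\cI,\ \gamma\le\kappa}e^{-\gamma\tau}P_\gamma(\tau)+O(e^{-(\kappa+2\delta)\tau})\quad\text{in }Y_{k_*}.
\end{equation}
Write $P_\gamma(\tau)=\sum_l(\theta\tau)^lV_{\gamma,l}$ and return to $t=e^{\theta\tau}$. The term $z$ becomes $R_\kappa^{\rm lin}$, and all the estimates of the theorem follow from \eqref{exp}, \eqref{vlin} and \eqref{emb}.

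Finally, let a finite sum $\sum_{\gamma\le\kappa}e^{-\gamma\tau}P_\gamma(\tau)$, with coefficients in a normed space, be $o(e^{-\kappa\tau})$. Its leading term must vanish, so all $P_\gamma$ are zero. This proves uniqueness.\hfill$\square$

\subsection{Proof of Theorem \ref{th2}}

For $t=e^{\theta\tau}$ we have $\hat u(t,\xi)=\hat v(\tau,e^\tau\xi)$. So the expansion at $\xi=0$ holds with $p_a(t,\xi)=(\pi_av(\tau))(e^\tau\xi)$.

Let $\gamma\le\kappa$, and apply $\pi_\gamma$ to \eqref{exp}. We have $\pi_\gamma z=0$, and the remainder contributes $o(1)$ to $p_\gamma(t,\xi)$. The term of order $\gamma'$ contributes $t^{(\gamma-\gamma')/\theta}$ times a polynomial in $\log t$. For $\gamma'=\gamma$ this polynomial is
\[
Q(\log t)=t^{-\gamma/\theta}\sum_l(\log t)^l(\pi_\gamma V_{\gamma,l})(t^{1/\theta}\xi).
\]
Hence $h_\gamma(\xi)$ exists and equals $Q(0)=(\pi_\gamma V_{\gamma,0})(\xi)$. This identity also holds for $\gamma\notin\cA$, where $\pi_\gamma=0$.

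For fixed $s>0$, \eqref{MS} gives
\[
v(\tau+s)=S(s)v(\tau)+\theta\int_0^se^{-d(\tau+\sigma)}S(s-\sigma)B(v,v)(\tau+\sigma)\,d\sigma .
\]
Insert \eqref{exp} and expand both sides in $L^1$ as $\tau\to\infty$, with error $o(e^{-\kappa\tau})$. By uniqueness the coefficients of $e^{-\gamma\tau}$ agree. They are polynomials in $\tau$, so they agree for all real $\tau$. In the original variables this says that
\[
e^{t|\xi|^\theta}\hat U_\gamma(t,\xi)=e^{\eps|\xi|^\theta}\hat U_\gamma(\eps,\xi)+\int_\eps^te^{s|\xi|^\theta}\hat N_\gamma(s,\xi)\,ds\qquad(0<\eps<t).
\]
Since $V_{\gamma,l}\in Y_{k_*}$ and $k_*>\gamma$, we have, as $\eps\to0$,
\[
e^{\eps|\xi|^\theta}\hat U_\gamma(\eps,\xi)=\eps^{-\gamma/\theta}\sum_l(\log\eps)^l(\pi V_{\gamma,l})(\eps^{1/\theta}\xi)+o(1).
\]
The finite part of this expression is again $Q(0)=h_\gamma(\xi)$. This proves \eqref{rec}.

Let $\gamma<n+\theta$, and choose $k>0$ with $\gamma-1\le k<\min(n-1+\theta,\kappa^+)$. By Lemma \ref{bil} (i), Proposition \ref{layer} and Step 2 above, $uEu\in L^1(0,t;L^1_k)$ for every $t$. So we may expand $\hat u_0$, $\cF[uEu]$ and $e^{s|\xi|^\theta}$ at $\xi=0$ in \eqref{MS}, which gives \eqref{low}.\hfill$\square$

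\subsection{Proof of Theorem \ref{th3}}

As in Lemma \ref{wt}, we have $\partial_t|u|+\Lambda^\theta|u|\le\nabla\cdot(|u|Eu)$. Testing with $\chi(\cdot/R)$ and letting $R\to\infty$ shows that $\|u\|_1$ is nonincreasing. Since $\int u$ is constant, both $\|u_+\|_1$ and $\|u_-\|_1$ are nonincreasing.

Let $p\ge2$. Multiply the equation by $\pm pu_\pm^{p-1}$ and use $\nabla\cdot Eu=-u$. The Stroock--Varopoulos inequality
\[
\pm\int u_\pm^{p-1}\Lambda^\theta u\ge\frac{4(p-1)}{p^2}\|\Lambda^{\theta/2}u_\pm^{p/2}\|_2^2\qquad(0<\theta\le2)
\]
then gives
\begin{equation}\label{Lp}
\frac d{dt}\|u_\pm\|_p^p+2\|\Lambda^{\theta/2}u_\pm^{p/2}\|_2^2\le\mp(p-1)\|u_\pm\|_{p+1}^{p+1}.
\end{equation}

(i) Put $I(t)=\int_{t_0}^t\|u_-\|_\infty ds$, and let $w$ be either $u_+$ or $e^{-I}u_-$. Write $a_1=\|w(t_0)\|_1$ and $a_\infty=\|w(t_0)\|_\infty$. For $t\ge t_0$ we have
\[
\|w\|_1\le a_1,\qquad\frac d{dt}\|w\|_p^p+2\|\Lambda^{\theta/2}w^{p/2}\|_2^2\le0 .
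\]
We use Nash's inequality $\|f\|_2^{2+2\theta/n}\le C\|\Lambda^{\theta/2}f\|_2^2\|f\|_1^{2\theta/n}$ in the usual iteration. With $y=\|w\|_p^p$ it gives $y'\le-c\,y^{1+\theta/n}\|w\|_{p/2}^{-p\theta/n}$. Suppose that the bound
\[
\|w(t)\|_r\le C_ra_1(t-t_0)^{-\frac n\theta(1-\frac1r)}
\]
holds for $r=p/2$. Integrating, we get it for $r=p$ with $C_p=(Cp)^{n/(\theta p)}C_{p/2}$. These constants stay bounded along $p=2,4,8,\dots$. As each $\|w\|_p$ is also nonincreasing,
\begin{equation}\label{nash}
\|w(t)\|_\infty\le\min\bigl(a_\infty,\ Ca_1(t-t_0)^{-n/\theta}\bigr).
\end{equation}
This bounds $u_+$. For $w=e^{-I}u_-$ the left side of \eqref{nash} is $e^{-I}I'$. Since $\theta<n$, integration gives $1-e^{-I(t)}\le Ca_1^{\theta/n}a_\infty^{1-\theta/n}$. If $c_0$ is small, this is at most $1/2$. Then $e^I\le2$, and \eqref{dec} follows from \eqref{nash}. The converse and the last assertion of (i) hold because $\|u_-\|_1$ is bounded.

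(ii) If $u_0\ge0$, then \eqref{ini1} gives $\|u_-(t)\|_1\to0$ as $t\to0$. So $u\ge0$, and $u$ decays by (i).

To construct a solution, let $0<\nu\le1$, add $-\nu\Delta u$ to the left side of the equation, and take the datum $e^{\nu\Delta}u_0$. The gradient of the new kernel has $L^1$ norm at most $C(\nu t)^{-1/2}$. By \eqref{Einf} and the contraction principle, there is a local solution $u^\nu$, continuous in $L^1\cap L^\infty$, whose existence time depends only on $\nu$ and on the norm of the datum. It is smooth by Proposition \ref{smooth}, and the inequalities above remain valid for it. Hence $u^\nu\ge0$, $\|u^\nu\|_1=M$, and $\|u^\nu\|_\infty$ is nonincreasing. So $u^\nu$ is global.

For $y=\|u^\nu\|_p^p$, \eqref{Lp} and H\"older's inequality give $y'\le-(p-1)M^{-1/(p-1)}y^{p/(p-1)}$. Thus $y\le Mt^{1-p}$, and $\|u^\nu(t)\|_\infty\le1/t$. By Proposition \ref{smooth} and the Arzel\`a--Ascoli theorem, a sequence $u^\nu$ with $\nu\to0$ converges locally uniformly on $(0,\infty)\times\R^n$. The limit satisfies $0\le u\le1/t$ and $\|u\|_1\le M$. The kernels $\Omega$ and $\Lambda^\theta\phi$, for $\phi\in C_c^\infty$, vanish at infinity, so we can pass to the limit in the equation. Finally, $\|u^\nu Eu^\nu\|_1\le Ct^{-1+1/n}$ implies
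\[
\Bigl|\int\phi\,u(t)\,dx-\int\phi\,du_0\Bigr|\le C_\phi t^{1/n}\qquad(0<t\le1).
\]
Together with $u\ge0$ and $\|u\|_1\le M$, this gives \eqref{ini1}.\hfill$\square$

\subsection{Proof of Theorem \ref{th4}}

Enlarging $\eta$, we may assume that $\eta(t)\ge1/\log t$ for large $t$. Define bounded operators $T_\eps:L^1_\kappa\cap L^\infty\to L^q$ by
\[
T_\eps f=\eps^{-\kappa}\Bigl(G(1)*f_\eps-\sum_{|\alpha|\le\kappa}\eps^{|\alpha|}m_\alpha(f)\nabla^\alpha G(1)\Bigr).
\]
Let $f^\eps$ be $\eps^\kappa$ times the indicator function of the unit ball centered at $e_1/\eps$, where $e_1=(1,0,\dots,0)$. This family is bounded in $L^1_\kappa\cap L^\infty$ for $\eps\le1$. As $\eps\to0$, $T_\eps f^\eps$ converges pointwise to a positive multiple of
\[
G(1,\cdot-e_1)-\sum_{j\le\kappa}\frac{(-\partial_1)^jG(1)}{j!}.
\]
This function is not zero, because $e^{-i\xi_1}$ is not a polynomial. Hence $\liminf_{\eps\to0}\|T_\eps\|>0$.

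By the uniform boundedness principle, there is a real $f$ such that $\|T_\eps f\|_q/\eta(\eps^{-\theta})$ is unbounded along a sequence $\eps\to0$. One of $f_+$ and $f_-$ has the same property, and we take it as $u_0$. For $t=\eps^{-\theta}$,
\[
\|T_\eps u_0\|_q=t^{\frac n\theta(1-\frac1q)+\frac\kappa\theta}\|R^{\rm lin}_\kappa(t)\|_q .
\]
The first claim now follows from Theorem \ref{th3} and the last part of Theorem \ref{th1}.

Suppose that an approximation as in the second claim exists. Then $R_\kappa$ is a finite sum of terms \eqref{form} plus the stated error. By \eqref{main1} and the uniqueness argument above, this sum has no term of order at most $\kappa$. So \eqref{main1}, with $\alpha=0$, would improve by a negative power of $t$. This contradicts the first claim, since $\eta(t)\ge1/\log t$.\hfill$\square$

\subsection{Properties of the correction terms}

We close by locating the first logarithms in low dimensions.

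\begin{proposition}\label{logs}
Assume the hypotheses of Theorem \ref{th1} with $\kappa\ge n-\theta$.
\begin{enumerate}
\item[(i)] No $U_\gamma$ with $\gamma<n-\theta$ contains a logarithm.
\item[(ii)] Let $n\le4$. If $N=(n-2)/\theta$ is a positive integer, then the logarithmic part of $U_{n-\theta}$ is
\[
-\frac{N\,s_n}{n\,2^{N+1}(2\pi)^n}\,M^2\,(\log t)\,\Lambda^{n-\theta}G(t).
\]
Otherwise $U_{n-\theta}$ contains no logarithm.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\le d=n-\theta$. By \eqref{low}, $h_\gamma$ is homogeneous of degree $\gamma$. If $\gamma<d$, then $N_\gamma=0$, and (i) follows from \eqref{rec}. In particular $U_0=MG$, so $N_d=M^2B(G,G)$.

Put $F=(GEG)(1)$. This is a radial vector field, and $F\in L^1_{n-1}$. For $n\le4$, Taylor's formula gives
\[
\hat N_d(1,\xi)=M^2c\,|\xi|^2+O(|\xi|^n),\qquad c=\frac1n\int x\cdot F\,dx .
\]
So the component $q$ of degree $d$ in $e^{|\xi|^\theta}\hat N_d(1,\xi)$ is $M^2c|\xi|^d/(N-1)!$ if $d=2+(N-1)\theta$ with an integer $N\ge1$, and it is zero otherwise.

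We have $\hat N_d(s,\xi)=s^{-1-d/\theta}\hat N_d(1,s^{1/\theta}\xi)$. After the substitution $s=t\sigma$, the divergent terms of $\int_\eps^te^{s|\xi|^\theta}\hat N_d\,ds$ are negative powers of $\eps/t$ and the term $-q(\xi)\log(\eps/t)$. Hence the logarithmic part of $\hat U_d$ is $q(\xi)e^{-t|\xi|^\theta}\log t$.

It remains to compute $c$. Since $\Omega$ is odd,
\begin{equation}\label{virial}
\int x\cdot(fEg+gEf)\,dx=-\frac1{s_n}\iint\frac{f(x)g(y)}{|x-y|^{n-2}}\,dx\,dy .
\end{equation}
For $n\ge3$ and $f=g=G(1)$, Plancherel's theorem gives
\[
nc=-\frac{(n-2)s_n}{2(2\pi)^n}\int_0^\infty r^{n-3}e^{-2r^\theta}dr=-\frac{s_n\,N!}{2^{N+1}(2\pi)^n}.
\]
This proves (ii).
\end{proof}

For $n=3$ and $\theta=1$ the logarithmic term is $\frac{M^2}{24\pi^2}(\log t)\Delta G(t)$, in agreement with $M^2\tilde K$ in \cite[Theorem 1.3]{YS}. For $n=2$ the right side of \eqref{virial} is $-\frac1{2\pi}\int f\int g$. The function $J$ of \cite{YS} has mean zero, so the logarithmic term $K$ in \cite[Theorem 1.4]{YS} vanishes identically. We do not classify the logarithms at higher orders, and we make no claim about convergence of the series $\sum U_\gamma$.

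\end{document}
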